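\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newtheorem{question}[teo]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\re}{\operatorname{Re}}

\title{Brownian paths meet the singularities of holonomy germs near the Jouanolou foliations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hussenot Desenonges proved that the holonomy germs of many Riccati foliations can be continued along almost every Brownian path. We prove that the opposite happens on a nonempty open set of foliations of $\CP^2$ in every degree at least $2$: almost surely, a holonomy germ between two general lines, other than the identity, cannot be continued as a holonomy along a Brownian path. The main tool is a Schwarz lemma valid for every foliation of degree at least $2$ with hyperbolic singularities. It says that if a leafwise path can be continued over a disc, then the derivative of the holonomy is bounded all along the corresponding leafwise geodesic, away from the singular points.
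\end{abstract}

\section{Introduction.}

The integral curves of a rational differential equation of the first order form a singular holomorphic foliation $\F$ of $\CP^2$. Suppose that a path in a leaf joins two curves $C_0$ and $C_1$ which are transverse to $\F$ at its endpoints. Pushing the path to the nearby leaves defines a \emph{holonomy germ} $h:(C_0,p_0)\to(C_1,p_1)$. This germ describes how a solution depends on its initial value, and the problem of its global continuation was raised by Painlev\'e.

Loray \cite{L} conjectured that a holonomy germ between lines has only countably many singularities, and Ilyashenko \cite{Il} asked whether it can be continued along a generic ray. Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG} disproved the conjecture. They found Riccati foliations with germs for which every point is a singularity. They also showed that a generic foliation has a germ, from a line to a suitable curve, with a Cantor set of singularities.

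Hussenot Desenonges \cite{H1} then discovered that a random path may miss even a full singular set. For a Riccati foliation with parabolic and non elementary monodromy, and a section whose developing map is onto, the holonomy germs from a fibre or a section to that section can be continued along almost every Brownian path. See \cite{H2} for other monodromies and \cite{AH} for a different kind of random path. All these results rely on the monodromy group, which a generic foliation does not have.

\begin{question}
Can the holonomy germs of a generic foliation of $\CP^2$ be continued along almost every Brownian path?
\end{question}

We say that $h$ is \emph{continued as a holonomy} along a path if it has an analytic continuation along this path in which every germ is a holonomy germ. The continuations obtained in \cite{H1} are of this kind.

The holonomy makes the normal bundle $N_\F$ flat along the leaves. Given a smooth Hermitian metric on $N_\F$, the norm of a nonzero flat section is a function $\eta$ on the universal cover of each leaf. We call it the \emph{height}. It is defined up to a constant factor.

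\begin{df}
A foliation of $\CP^2$ of degree at least $2$ is \emph{unimodal} if its singularities are hyperbolic and if, for some smooth metric on $N_\F$, every critical point of the height on every leaf is a nondegenerate maximum.
\end{df}

\begin{maintheorem}\label{main}
Let $\F$ be a unimodal foliation and let $L_0$, $L_1$ be two lines, possibly equal, which avoid its singular points. Let $h:(L_0,p_0)\to(L_1,p_1)$ be any holonomy germ other than the identity. Then, for almost every Brownian path in $L_0$ starting at $p_0$, there is a finite time $T$ such that $h$ can be continued as a holonomy on $[0,T[$ but not on $[0,T]$. The Poincar\'e length of the leafwise geodesic defining the germ tends to infinity as $t\to T$.
\end{maintheorem}

Unimodality is an open condition. The requirement on critical points is the property $P_B$ of Alvarez and Deroin \cite{AD}. They verified it for the Jouanolou foliation of degree $2$, and Gehlawat \cite[Sections 4--6]{G} verified it for the Jouanolou foliations of all degrees, whose singularities are hyperbolic. Hence:

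\begin{cor}
In every degree at least $2$, the conclusion of theorem \ref{main} holds on a nonempty open set of foliations, which contains the Jouanolou foliation.
\end{cor}

\begin{rem}
Two things are not proved here. First, theorem \ref{main} concerns the domain in which $h$ is a holonomy. We do not exclude that the function $h$ extends beyond the time $T$ by a germ which is no longer a holonomy germ. The comparison of these two domains is a problem raised in \cite[Introduction]{CDFG}. Second, we do not know whether the theorem holds for every foliation with hyperbolic singularities.
\end{rem}

\paragraph{A Schwarz lemma for holonomy.}
The main tool does hold for all such foliations, hence on an open dense set in each degree at least $2$. It bounds the domain of a holonomy in terms of its linear part alone.

\begin{maintheorem}\label{schwarz}
Let $\F$ be a foliation of $\CP^2$ of degree at least $2$ with hyperbolic singularities, and let $K$ be a compact set of regular points. There is a constant $C$ with the following property. Let $p,q:\D\to\CP^2\setminus\mathrm{Sing}(\F)$ be holomorphic maps, with $p$ transverse to $\F$, which are joined by a continuous family of leafwise paths $(\gamma_\zeta)_{\zeta\in\D}$. Assume that $\gamma_0$ is a Poincar\'e geodesic of length at least $3$ with endpoints in $K$. Then, for every $s$ with $\gamma_0(s)\in K$, the holonomy along $\gamma_0$ from $\D$ to $\gamma_0(s)$ has derivative of norm at most $C$ at the origin.
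\end{maintheorem}

There is no such bound for the holonomies between the fibres of a Riccati foliation. They are defined on a whole sphere and can have arbitrarily large derivatives.

\paragraph{The method.}
For theorem \ref{schwarz}, we use Levi-flat fillings, which Brunella \cite{B1,B2} introduced in the study of these foliations, to interpolate holomorphic discs between $p$ and $q$. A detour estimate, as in the usual proof of the Morse lemma, brings these discs closer and closer to the geodesic.

For theorem \ref{main}, we start from the estimate which drives \cite{H1}: a Brownian path comes within $e^{-k}$ of a given point with probability about $1/k$. We show that a path which has come this close to a singularity gets, on average, about $k$ new opportunities of the same kind on its way back. The curvature of the Poincar\'e metric of the Riemann surface of the germ then improves the product $k\cdot\frac1k$ by an unbounded factor. This curvature plays a similar role in the Lyapunov exponent formula of Deroin and Dujardin \cite{DD}. The opportunities therefore multiply as in a supercritical branching process. To describe them, we use the leafwise gradient flow of \cite{AD}.

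\paragraph{Organisation of the paper.}
Section \ref{secleaves} describes the leaves and section \ref{sectubes} the sections of covering tubes. Theorem \ref{schwarz} is proved in section \ref{secschwarz}. Section \ref{secuni} deals with unimodal foliations and section \ref{secbrown} contains the probabilistic argument. Theorem \ref{main} is proved in section \ref{secmain}.

\section{Geometry of the leaves.}\label{secleaves}

From now on, $\F$ has degree at least $2$ and hyperbolic singularities. We write $D(z,r)$ for a Euclidean disc, $D_r=D(0,r)$ and $\D=D_1$. The letters $c$, $C$ denote positive constants which may change from line to line, and $\asymp$ means equality up to a bounded factor.

\paragraph{Cusps.}
Near each singular point, $\F$ is defined in suitable coordinates by $z_1\partial_{z_1}+\lambda z_2\partial_{z_2}$ with $\lambda\notin\mathbb R$. Let $\phi^t$ be the flow of this vector field, and fix $a\in\mathbb C$ with $\re a>0$ and $\re(\lambda a)>0$.

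The bundle $T_\F=\mathcal O(1-\deg\F)$ is negative. So it has a smooth metric of nonpositive curvature for which each of these vector fields has constant norm near its singular point: add small logarithmic poles to the weight of the Fubini--Study metric, and cut them off by a regularized maximum. Rescale the coordinates so that this holds on disjoint bidiscs of radius $3$. Let $U$ and $2U$ be the unions of the bidiscs of radius $1$ and $2$. They can be taken as small as we wish. The metric induces a complete CAT(0) distance $\ell$ on the universal cover $\tL$ of each leaf.

A point of $\tL$ is \emph{thick} if it does not lie over $U$. A \emph{cusp} is a connected component of the preimage of $U$. In the time coordinate $t$, a cusp is a half-plane if it covers a separatrix, and a sector of angle less than $\pi$ otherwise. It is flat and convex, hence isometrically embedded for $\ell$. The two sides of a sector lie in $|z_1|=1$ and $|z_2|=1$. For a point $u$ on the boundary of a cusp, put
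$$m(u)=-\log\min(|z_1|,|z_2|).$$
This is comparable to the distance from $u$ to the vertex, and infinite on a separatrix.

In a cusp, the height $\eta$ is the product of $|e^{(1+\lambda)t}|$ with a smooth positive function on the bidisc. So $\log\eta$ is Lipschitz for $\ell$, and on the boundary of a sector $\eta(u)\asymp e^{-m(u)}\eta(\text{vertex})$.

The estimates that we state for thick points hold, with other constants, over any compact set of regular points. We shall use this freely.

\paragraph{The Poincar\'e metric.}
The leaves are hyperbolic, and their Poincar\'e metric, of curvature $-1$, is continuous on the regular set \cite{LN}. It is comparable to $d\ell/(1+\varrho)$, where $\varrho$ is the $\ell$-distance to the thick part \cite[Section 3]{DNS}. We denote the Poincar\'e distance on $\tL$ by $d$ and its geodesics by $[x,y]$. Distances refer to $d$ unless we say otherwise.

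To look at $\tL\cup\partial\tL$ \emph{from} $y$ means to identify it with $\overline\D$, with $y$ at the origin. When $y$ varies, we fix the rotation by a local section of $T_\F$. The positions of points at bounded distance from $y$ then vary continuously with the leaf.

\begin{lem}\label{geom}
\begin{enumerate}
\item If $y$ is thick, then $d(y,z)\geq\frac34\log\ell(y,z)-C$. If $z$ is thick too, then $d(y,z)\geq\frac32\log\ell(y,z)-C$.
\item If $y$, $z$ lie in one component of the preimage of $2U$, then $d(y,z)\leq C\log(2+\ell(y,z))$.
\item A cusp $Q$ accumulates at a single point $\xi_Q\in\partial\tL$, and every geodesic ray to $\xi_Q$ eventually stays in $Q$. Seen from $u\in\partial Q$, the points of $\overline Q$ tend uniformly to $\xi_Q$ as their distance to $u$ tends to infinity.
\end{enumerate}
\end{lem}

\begin{proof}
By convexity, the Poincar\'e metric of a cusp is at least $d\ell/\varrho$. When $\varrho$ is large, the cusp contains a large Poincar\'e ball of $\tL$, so the two Poincar\'e metrics are almost equal. Hence that of $\tL$ is at least $\frac34\,d\ell/(C+\varrho)$. Integrating along $[y,z]$, from one end or from both, gives 1.

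For 2, let $S=\ell(y,z)$. Push both points by $\phi^{-sa}$ for $0\leq s\leq CS$, and join the endpoints by a segment. This path has Poincar\'e length $O(\log(2+S))$.

By 1 and 2, the ray $\phi^{-sa}(u)$ is a quasi-geodesic, and its distance to the thick part tends to infinity. Let $\xi_Q$ be its endpoint. For $y=u$ and large $S$, the part of the previous path which goes from $z$ to this ray stays at $\ell$-distance at least $cS$ from $u$. Seen from $u$, its Euclidean length is therefore $O(S^{-3/4}\log S)$. This proves 3.
\end{proof}

A \emph{chain} on a geodesic is a sequence $y_0,y_1,\dots$ of its thick points, going from the first one to the last one if there is a last one, such that $d(y_j,y_{j+2})\geq1$ and, for each $j$, either $d(y_j,y_{j+1})\leq1$ or $]y_j,y_{j+1}[$ lies in a cusp. Chains clearly exist.

\paragraph{Covering tubes.}
A \emph{chart} is a holomorphic map $p$ from a plane domain to the regular set which is transverse to $\F$. It need not be injective. The covers $\tL_{p(\zeta)}$ are the fibres of a complex surface, the \emph{covering tube} \cite{B2}, which has a natural map $\Pi$ to $\CP^2$. We regard $p$ as a section of the tube. All sections are holomorphic. We normalize $\eta$ by the vector $p'(\zeta)$, so that $\eta(y)$ is the norm of the derivative of the holonomy from the chart to $y$.

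For a thick point $y$, let $T_y(\varepsilon)$ be the disc of radius $\varepsilon$ centred at $\Pi(y)$ in the line orthogonal to the leaf. A compact disc in a fibre of a tube has a product neighbourhood. So, given $R$, the points at distance at most $R$ from $T_y(\varepsilon)$ lie in such a \emph{flow box} if $\varepsilon$ is small. By compactness, this is uniform in $y$.

\section{Sections of covering tubes.}\label{sectubes}

We use three results from the literature.
\begin{itemize}
\item The logarithm of the Poincar\'e norm of a holomorphic vector field tangent to the leaves is plurisubharmonic \cite{B1}.
\item Given a closed disc in the domain of a chart, and a compact subset of the tube over its boundary, there is a real analytic Levi-flat hypersurface, filled by a circle of disjoint sections over the disc, with the following property. It bounds a domain $\Omega$ whose fibres are discs and which contains $p$ and the compact set \cite[Theorem 5.1]{B2}. (This is stated for discs in an embedded transversal. One reduces to that case by passing to the graph of the chart in $\CP^2\times\CP^1$.)
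\item A smooth torus in $\partial\D\times\mathbb C$, fibred by Jordan curves which surround a holomorphic graph, bounds a smooth circle of disjoint holomorphic graphs. In every fibre, these trace a Jordan curve around the given graph \cite{F}.
\end{itemize}
By positivity of intersections, a section which is surrounded by such a circle of sections over the boundary of the disc is surrounded by it everywhere.

Complexifying the parameter of the circle identifies a neighbourhood of $\partial\Omega$ with the product of the disc by an annulus. Gluing a product family of discs along it gives a $\CP^1$-bundle. Thus, over any slightly smaller disc, $\Omega$ embeds fibrewise in the product of this disc with $\mathbb C$.

\begin{lem}\label{fill}
Let $\sigma,\sigma'$ be sections near $\overline D_r$, and let $N$ be greater than the mean of $d(\sigma,\sigma')$ on $\partial D_r$. For $r'<r$ arbitrarily close to $r$, there is a smooth circle of disjoint sections $\tau_t$ over $\overline D_{r'}$ which traces in each fibre a Jordan curve around $\sigma$ and $\sigma'$. Over $\partial D_{r'}$, this curve is as close as we wish to $[\sigma,\sigma']$. Its Poincar\'e length is subharmonic, with mean at most $2N$ on $\partial D_{r'}$. In particular, $d(\sigma,\sigma')$ is subharmonic.
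\end{lem}

\begin{proof}
Over the boundary, take a smooth torus whose fibres approximate very thin ellipses with foci $\sigma$ and $\sigma'$. Enclose it in a domain $\Omega$ and fill it by \cite{F}. The length is the integral in $t$ of the Poincar\'e norm of $\partial_t\tau_t$, which is subharmonic. Finally, a curve around two points has length at least twice their distance.
\end{proof}

\begin{lem}\label{harnack}
Let $\sigma,\sigma'$ be sections over $\D$ with $d(\sigma,\sigma')\leq N$ on $D_r$, where $N\geq1$. Then
$$d(\sigma(\zeta),\sigma'(\zeta))\leq CN\,\frac{\log r}{\log|\zeta|}\qquad\text{for } r\leq|\zeta|<1.$$
\end{lem}

\begin{proof}
Let $\mu(s)$ be the modulus of the double cover of a disc branched at two points at distance $s$. This function is decreasing, with $\mu(0)=\infty$ and $\mu(s)\asymp1/s$ for $s\geq1$. It is enough to show that $\mu(d(\sigma,\sigma'))$ is superharmonic, since it is then at least $\mu(N)\log|\zeta|/\log r$.

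First replace the tube by a domain $\Omega$ containing both sections, and let $A_\zeta$ be the double cover of its fibre. Suppose that $\sigma(\zeta_0)\neq\sigma'(\zeta_0)$. By the extension theorem for holomorphic motions \cite{S}, for $\zeta$ near $\zeta_0$ the annulus $A_\zeta$ is obtained from $A_{\zeta_0}$ by a Beltrami coefficient which is holomorphic in $\zeta$. Gluing the two boundary circles of the flat annulus $A_{\zeta_0}$ then gives tori with periods $1$ and $\tau(\zeta)$, where $\tau$ is holomorphic. We have $\operatorname{mod}A_\zeta\leq\operatorname{Im}\tau(\zeta)$, with equality at $\zeta_0$. So $\operatorname{mod}A_\zeta$ is superharmonic.

Now $\operatorname{mod}A_\zeta\leq\mu(d(\sigma,\sigma'))$. Over the boundary of any given disc, the left side tends to the right side as $\Omega$ grows. This gives the mean value inequality.
\end{proof}

The next lemma is where the negativity of $T_\F$ is essential.

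\begin{lem}\label{normal}
Let $\sigma,\sigma'$ be sections over $\D$. If $\sigma(0)$ is thick and $d(\sigma(0),\sigma'(0))\geq1$, then $\|(\Pi\circ\sigma)'(0)\|\leq C$.
\end{lem}

\begin{proof}
Apply lemma \ref{fill} on a smaller disc. By \cite{S}, a section passes through each point inside the central Jordan curve. After changing $\sigma'$ and rescaling, we may thus assume that $d(\sigma(0),\sigma'(0))=1$.

Fix a small $\varepsilon$. Let $r$ be the largest radius on which $\Pi\circ\sigma$ and $\Pi\circ\sigma'$ stay within $\varepsilon$ of their values at $0$. By Cauchy's estimate, it suffices to bound $r$ from below. On $D_r$ we have $d(\sigma,\sigma')\leq2$, so $d(\sigma,\sigma')\leq C$ on $\overline D_{\sqrt r}$ by lemma \ref{harnack}.

Apply lemma \ref{fill} on this disc, and denote boundary means by $\langle\cdot\rangle$. The central curve has length at least $2$. So for some $t$ the section $\tau=\tau_t$ and the field $v=\partial_t\tau_t$ satisfy $\langle|v|_P\rangle\leq C|v(0)|_P\neq0$, where $|\cdot|_P$ is the Poincar\'e norm. Let $F$ be a holomorphic lift of $\Pi\circ\tau$ to $\mathbb C^3\setminus\{0\}$, and put
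$$T=\langle\log\|F\|\rangle-\log\|F(0)\|.$$
The point $\tau(0)$ is at bounded distance from the thick part. Jensen's inequality for the linear forms which vanish at the singular points therefore gives $\langle\varrho\circ\tau\rangle\leq C(1+T)$. With the Fubini--Study norm on $T_\F$, we get
$$(\deg\F-1)\,T\leq\langle\log|v|\rangle-\log|v(0)|\leq C+\log\big(1+\langle\varrho\circ\tau\rangle\big)\leq C+\log(1+T).$$
Hence $T\leq C$, and we can choose $F$ with $\|F(0)\|=1$ and $\|F\|\leq C$. It follows that $\Pi\circ\tau$ is almost constant on $D_{c\sqrt r}$.

On this disc the Jordan curves have bounded length, by subharmonicity. So $\sigma$ and $\sigma'$ stay in a flow box. By Cauchy's estimate they move by $O(\sqrt r)$ on $D_r$, and therefore $r\geq c$.
\end{proof}

For two sections, put
$$n(\sigma,\sigma')=1+d(\sigma(0),\sigma'(0))+d(\sigma(0),\text{thick part}).$$

\begin{lem}\label{cusp}
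Let $\sigma,\sigma'$ be sections over $\D$ with values over $2U$, which lie in the same component of the preimage of $2U$ for $\zeta=0$. Then $d(\sigma,\sigma')\leq C\,n(\sigma,\sigma')$ on $D_{1/2}$.
\end{lem}

\begin{proof}
The condition that $\sigma'=\phi^t(\sigma)$ inside one component is open. It is closed because $|t|\asymp\ell(\sigma,\sigma')$. So it holds on $\D$, with $t=t(\zeta)$ holomorphic.

Say that $z_1$ is the larger coordinate of $\sigma(0)$. Since $\re t\leq\log(2/|z_1\circ\sigma|)$, Jensen's inequality bounds the means of $(\re t)^+$ on circles by $b=\log(2/|z_1(\sigma(0))|)$. Hence $|t|\leq C(|t(0)|+b)$ on $D_{1/2}$. By lemma \ref{geom}.1 this is at most $e^{Cn}$, and lemma \ref{geom}.2 concludes.
\end{proof}

\section{Proof of theorem \ref{schwarz}.}\label{secschwarz}

We prove the following more precise statement.

\begin{pro}\label{sections}
For every $\beta\geq0$ there is $c>0$ with the following property. Let $p$ be a chart on $\D$ and $q$ a section with $d(p,q)\geq2$ everywhere. Then every thick point within $\beta$ of $[p(0),q(0)]$ lies on a section $\sigma$ over $D_c$ with $\|(\Pi\circ\sigma)'\|\leq1/c$. In particular, its height is bounded.
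\end{pro}

\paragraph{Proposition \ref{sections} implies theorem \ref{schwarz}.}
Take $U$ disjoint from $K$. The paths $\gamma_\zeta$ make $q$ a section of the tube of $p$. By lemma \ref{normal}, $p$ and $q$ have bounded derivative as long as they stay near $K$, $d(p,q)\geq2$ and $|\zeta|\leq1/2$. If $d(p,q)$ first reached the value $2$ very close to the origin, a flow box at that point would give $d(p(0),q(0))<3$. So $d(p,q)\geq2$ on a disc of definite radius, and we apply the proposition there.

\paragraph{Proof of proposition \ref{sections}.}
Shrinking the disc slightly, we may assume that $p$ and $q$ are defined near $\overline\D$. Choose $R$ such that $\mathcal U=\{d(p,\cdot)<R\}$ contains $q$. We consider all sections with values in $\mathcal U$ over all round discs contained in $\D$, each such disc being rescaled to $\D$.

Two remarks apply to them. First, at every point such a section is at distance at least $1$ from $p$ or from $q$, so lemma \ref{normal} bounds its derivative over compact sets of regular points. Second, lemma \ref{fill} applied to two such sections produces sections of the same kind, because the fibres of $\mathcal U$ are convex and $d(p,\cdot)$ is subharmonic along sections.

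Let $A\geq2$ be a constant to be chosen in step 2. Let $G\geq2$ be the least number such that every pair of these sections satisfies
\begin{equation}\label{defG}
d(\sigma,\sigma')\leq A\,n(\sigma,\sigma')\quad\text{on } D_{1/G}.
\end{equation}
Over small discs, $\mathcal U$ is relatively compact in a flow box. The sections are therefore equicontinuous, and $G$ is finite. We must bound it independently of $p$, $q$ and $R$.

\medskip\noindent\emph{Step 1. There is $c=c(A,\beta)$ such that every thick point $x$ within $\beta$ of the central geodesic of a pair lies on a section over $D_{cG^{-1/2}}$ whose image in $\CP^2$ is as small as we wish.}

Let $N_0$ be large in terms of $A$ and $\beta$. Suppose that we have a pair over $D_\rho$ whose central geodesic has length at most $N$, with $N\geq N_0$, and passes within $\beta+1$ of $x$. Then $n\leq3N$. By \eqref{defG} and lemma \ref{harnack}, the distance between the two sections is at most $CAN^2$ on the circle of radius $\rho G^{-1/N}$. Lemma \ref{fill} gives a circle of sections over $D_{\rho G^{-2/N}}$ whose central curve has length at most $CAN^2$ and surrounds both endpoints of the geodesic.

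Every point of the geodesic is within $b=\log(C'AN^2)$ of this curve. Indeed, a curve of that length which stays farther away is seen under an angle less than $1$, and cannot surround both endpoints.

Let $x'$ be the point of the geodesic nearest to $x$. On each side of $x'$, take a section of the circle within $b$ of the point at distance $3b$ from $x'$. If the geodesic ends before that point, keep the old section on that side. The central geodesic of the new pair has length at most $8b\leq N/2$. Seen from $x'$, the directions of the endpoints have changed by $O(e^{-2b})$, so the new geodesic passes within $1/N$ of $x'$.

Iterate until $N<N_0$. The sum of the numbers $1/N$ is at most $2/N_0\leq1/4$. So the geodesics stay within $\beta+1$ of $x$, and we end with a section over $D_{G^{-1/2}}$ which is within $N_0+\beta+1$ of $x$ at the origin. By lemma \ref{normal}, its image in $\CP^2$ is almost constant on $D_{cG^{-1/2}}$. A flow box then provides the section through $x$.

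\medskip\noindent\emph{Step 2. $G$ is bounded.}

Take any pair $\sigma,\sigma'$. Cut its central geodesic at the points of a chain, and take the sections given by step 1 through these points. On $D_{cG^{-1/2}}$, with $c$ small, two consecutive sections which were within distance $1$ stay within distance $2$. Two consecutive sections which were in the closure of a cusp stay over $2U$; for $\sigma$ and $\sigma'$ this follows from lemma \ref{normal} on $\overline{2U}\setminus U$. Lemma \ref{cusp} applies to them. It also applies directly to $\sigma,\sigma'$ when the geodesic has no thick point.

Adding up, we get $d(\sigma,\sigma')\leq C_1n(\sigma,\sigma')$ on $D_{cG^{-1/2}/2}$. Here $c$ depends on $A$, but $C_1$ does not. We choose $A=\max(2,C_1)$. The minimality of $G$ then gives $G\leq\max(2,2G^{1/2}/c)$, so $G$ is bounded. Step 1 applied to $p,q$ now proves the proposition. \qed

\section{Unimodal foliations.}\label{secuni}

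From now on $\F$ is unimodal. As in \cite{AD}, we follow the gradient of the height. Take $U$ small, and choose a smooth real section $W$ of $T_\F$ which is the gradient of $\log\eta$ near the critical set, satisfies $W\cdot\log\eta>0$ elsewhere, and generates $s\mapsto\phi^{sa}$ on $2U$. Its forward orbits leave the cusps and never enter them again.

\subsection{Ascending paths.}

A path over a fixed compact set of regular points, parametrized by $\ell$-length, is \emph{ascending} if $\eta(\gamma(s'))\geq c\,e^{c(s'-s)}\eta(\gamma(s))$ for $s\leq s'$. Forward orbits of thick points are ascending, since an orbit which comes close to the critical set ends there after a bounded length. So are the sides of a cusp, oriented by increasing height. Concatenating a bounded number of ascending paths and paths of bounded length only changes the constants.

\begin{lem}\label{asc}
Let $\gamma$ be an ascending path and $y$ a thick point.
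\begin{enumerate}
\item Seen from $y$, the part of $\gamma$ at $\ell$-distance at least $R$ from $y$ has Euclidean length at most $CR^{-1/2}$.
\item If $y$ is within $\beta$ of the geodesic joining the ends of $\gamma$, then $y$ is within $C(\beta)$ of $\gamma$.
\item If $\gamma$ ends at $y$, the holonomy from $y$ to any point $x$ of $\gamma$ is defined and univalent on $T_y(c)$, with derivative $\asymp\eta(x)/\eta(y)$. The lifts of $\gamma$ to these leaves are ascending.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\log\eta$ is Lipschitz, the length of $\gamma$ inside an $\ell$-ball of radius $2^j$ is $O(2^j)$. By lemma \ref{geom}.1, the Euclidean length element is at most $C\ell(y,\cdot)^{-3/2}d\ell$ along $\gamma$. Summing over $j$ gives 1, and 2 follows. Statement 3 is the usual distortion estimate for a composition of maps whose derivatives decay exponentially.
\end{proof}

\begin{lem}\label{summit}
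\begin{enumerate}
\item All forward orbits in $\tL$ converge to one point $\omega\in\tL\cup\partial\tL$. Its position, seen from a thick point, depends continuously on that point.
\item We have $\omega=\xi_Q$ if and only if the cusp $Q$ covers a separatrix. Seen from $u\in\partial Q$, the point $\omega$ is close to $\xi_Q$ if and only if $m(u)$ is large.
\item A loop which is not contractible in its leaf has nontrivial holonomy.
\end{enumerate}
\end{lem}

\begin{proof}
1. The basin of a critical point is open. On its closure the height is bounded, so all orbits there converge to critical points, and the basin is closed as well. It is therefore the whole of $\tL$.

If $\tL$ has no critical point, the height tends to infinity along orbits, uniformly on compact sets, and each orbit converges in $\partial\tL$ by lemma \ref{asc}.1. Suppose that two orbits have different limits. Join their initial points by a path $\alpha$, and let $\Gamma$ be the union of $\alpha$ and the two orbits. Take points $o_+$, $o_-$ close to the two arcs of $\partial\tL$ between the limits. A Brownian path from either of them avoids $\Gamma$ with positive probability. For large $s$, one of them is separated from infinity by $\Gamma\cup\alpha_s$, where $\alpha_s$ is the image of $\alpha$ at time $s$.

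Now $N_\F$ is positive, so $\log\eta$ differs from a superharmonic function by a bounded function. It is bounded below on $\Gamma$ and tends to infinity on $\alpha_s$. It would thus be infinite at $o_+$ or $o_-$, which is absurd. The continuity of $\omega$ follows from that of the flow and from lemma \ref{asc}.1.

2. If $Q$ covers a separatrix, follow $\partial Q$ upwards for a long time and then follow an orbit. This path is ascending, so $\omega=\xi_Q$ by lemma \ref{asc}.1. Conversely, suppose that $\omega=\xi_Q$. For every thick $x$, the last thick point of $[x,\omega]$ lies on $\partial Q$ and near the forward orbit of $x$. So $\eta$ is unbounded on $\partial Q$, and $Q$ is not a sector. The last assertion follows by continuity on the compact set $\partial U$.

3. (Compare \cite{AD,G}.) Let $g\neq1$ be a deck transformation which preserves $\eta$. It fixes $\omega$, so $\omega\in\partial\tL$. If $\omega=\xi_Q$, then $g$ is a power of the loop of a separatrix, which does not preserve $\eta$. Otherwise a ray to $\omega$ contains thick points going to infinity, and their heights tend to infinity. As the injectivity radius is bounded below at thick points, $g$ is not parabolic. So its axis ends at $\omega$ and $\eta$ is bounded on this axis, a contradiction.
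\end{proof}

We say that a point $\xi\in\tL\cup\partial\tL$ is \emph{$\beta$-below} a thick point $y$ if $y$ is within $\beta$ of $[\xi,\omega]$. If $\xi$ is thick, lemma \ref{asc}.2 then gives an ascending path from $\xi$ to $y$, with constants depending on $\beta$. Every point of $\partial\tL$ is a limit of thick points. So the same holds for $\xi\in\partial\tL\setminus\{\omega\}$, with a path coming from infinity.

\subsection{Continuation of directions.}

A cusp is continued to the nearby leaves by moving any of its points. As in the proof of lemma \ref{cusp}, two such continuations over a connected set which agree at one point agree everywhere.

\begin{lem}\label{cont}
Given $\beta$ and $\theta>0$, there is $\varepsilon>0$ with the following property. Let $\xi$ be a thick point or a point of $\partial\tL$ which is $\beta$-below $y$. Lifting an ascending path from $\xi$ to $y$ continues $\xi$ over $T_y(\varepsilon)$. The result does not depend on the path, and is continuous in $\xi$ and in the leaf. Seen from the moving point $y$, the position of $\xi$ varies by less than $\theta$. If $\xi=\xi_Q$, this continuation is that of $Q$.
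\end{lem}

\begin{proof}
The lifts exist by lemma \ref{asc}.3. Their far parts are uniformly short by lemma \ref{asc}.1, and their bounded parts vary continuously. This gives the bound on the variation. It also gives the continuity, once we know that the choice of the path does not matter. This is clear for thick $\xi$.

If $\xi\in\partial\tL$ is not the point of a cusp, then $[y,\xi]$ has thick points going to infinity. Any two of the paths pass near these points, so their lifts have the same endpoint. If $\xi=\xi_Q$, lemma \ref{asc}.2 applied to the tails shows that the path comes near $\partial Q$ at points going to infinity. Its lifts then come near the continuation of $Q$, and converge to the point of this cusp.
\end{proof}

A \emph{direction} at a point $z$ of a chart $p$ is a point $\xi\in\partial\tL_{p(z)}$ which is different from $\omega$ or is the point of a cusp. Its \emph{ray} is $[p(z),\xi]$. We have just seen that a direction has a unique local continuation, so it generates a Riemann domain over the chart. Moving the chart along the leaves does not change this domain. The \emph{radius} $r$ of the direction is that of the largest disc centred at $z$ over which it continues. We say that a direction \emph{explodes} along a path if it cannot be continued to the end of the path. This happens if and only if $r$ tends to $0$.

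We shall often use the following consequence of lemmas \ref{summit}.1 and \ref{cont}.
\begin{itemize}
\item[(P)] For every $\theta$ there is $\varepsilon$ such that, along any continuation over a path in $T_y(\varepsilon)$, the position of any direction seen from $y$ varies by less than $\theta$.
\end{itemize}
Indeed, either the direction stays close to $\omega$, or at some time it is below $y$ and lemma \ref{cont} applies.

\begin{lem}\label{dirschwarz}
Suppose that a direction at $z$ continues over $D(z,r)$. Then every thick point within $\beta$ of its ray lies on a section over $D(z,cr)$ whose projection has derivative at most $C/r$. In particular, its height is at most $C/r$. The constants depend only on $\beta$.
\end{lem}

\begin{proof}
By proposition \ref{sections}, it is enough to find sections over $\overline{D(z,r/2)}$ which tend uniformly to the direction. If the direction is the point of a cusp, the orbits of $\phi^t$ containing the cusps form a principal $\mathbb C$-bundle over the disc. We take a holomorphic section of it and push it by $\phi^{-sa}$ with $s\to\infty$. Otherwise the direction is never equal to $\omega$. By compactness and lemma \ref{cont}, thick points close to it can be continued over the whole closed disc.
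\end{proof}

\subsection{Tops.}

Let $x$ be a thick point, and let $\xi$ be a thick point or a direction. A \emph{$\beta$-top} of the pair $(x,\xi)$ is a thick point within $\beta$ of the three geodesics $[x,\xi]$, $[x,\omega]$ and $[\xi,\omega]$. We now describe the pairs which have no top.

Let $u$ lie on the side $|z_1|=1$ of a cusp. Move it with $z_1$ fixed, and write $z_2=e^w$, so that $m(u)=-\re w$. Let $u'$ be another boundary point, moved so that its coordinate of modulus $1$ is fixed. Then $m(u')$ equals $-\re w$ up to a constant if $u'$ is on the same side, and $\re(w/\lambda)$ up to a constant if it is on the other side.

\begin{lem}\label{tops}
There are constants $R$ and $\beta$ with the following property. If $(x,\xi)$ has no $\beta$-top, then $[x,\xi]$ enters some cusp $Q$ at a point $u$ and leaves it at a point $u'$, where $u'$ is absent if $\xi=\xi_Q$, in such a way that:
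\begin{enumerate}
\item $x$ is $1$-below $u$, $\xi$ is $1$-below $u'$, and $m(u),m(u')>R$;
\item the pair continues over the region where $m(u),m(u')>R-1$;
\item on the boundary of the region $\Sigma=\{m(u),m(u')>R\}$, whichever of $u$, $u'$ satisfies $m=R$ is a $\beta$-top.
\end{enumerate}
The region $\Sigma$ is a sector of angle less than $\pi$ in the coordinate $w$ if $u$, $u'$ lie on different sides. Otherwise it is a disc in the coordinate $z_2$.
\end{lem}

\begin{proof}
Take a chain on $[x,\xi]$. At each of its points, $x$ or $\xi$ is $1$-below. If both are, we have a top. Otherwise, either there are consecutive points $u$, $u'$ with $x$ below $u$ and $\xi$ below $u'$, or $x$ is below a last point $u$ and $\xi=\xi_Q$. If $d(u,u')$ is bounded, then $u$ is a top. So assume that it is large, in which case $]u,u'[$ lies in a cusp $Q$.

Choose $R$ large. If $m(u)$ and $m(u')$ exceed $R$, lemma \ref{cont} at $u$ and $u'$ gives 2. Throughout the region, $d(u,u')$ remains large, so each of these points sees the other close to $\xi_Q$. The positions of $x$ seen from $u$, and of $\xi$ seen from $u'$, remain close to the radius opposite to $\xi_Q$. Hence $u$ and $u'$ stay within $2$ of $[x,\xi]$, and $x$, $\xi$ stay $2$-below them.

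Suppose now that $m(u')\leq R$, either initially or on $\partial\Sigma$. By lemma \ref{summit}.2, $u'$ sees $\omega$ at a definite distance from $\xi_Q$. If $d(u,u')$ is large enough in terms of $R$, it sees $x$ much closer than that to $\xi_Q$, so $x$ is below $u'$. If not, $x$ is below $u'$ because it is below $u$. In both cases $u'$ is a $\beta$-top, for some $\beta=\beta(R)$. The case $m(u)\leq R$ is symmetric.
\end{proof}

We fix these constants $R$ and $\beta$, and \emph{top} now means $\beta$-top.

\section{Continuation of directions along Brownian paths.}\label{secbrown}

By conformal invariance, we may describe a Brownian path in any chart, up to a change of time. In the next two lemmas the chart is the transversal $T_x$ at a thick point $x$, the path starts at $x$, and $\delta$ is a small radius. If a base point is slightly inside a cusp, we first slide it to the nearest thick point. This moves the far part of its ray by an arbitrarily small amount.

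\begin{lem}\label{mass}
Let $k$ be large, and consider a direction at $x$ with $r\leq\delta e^{-k}$. There is a stopping time, before explosion and before the exit from $T_x(\delta)$, at which
$$\mathbb E\big[\log^+(\delta\,\eta(\mathrm{top}))\big]\geq k/3,$$
where the integrand is $0$ if there is no top.
\end{lem}

\begin{proof}
If there is a top $y$, lemmas \ref{asc}.3 and \ref{cont} give $r\geq c/\eta(y)$, and we stop at once.

Otherwise apply lemma \ref{tops}. The coordinate $z_2=e^w$ of $u$ is a univalent function of the point of $T_x$, with derivative comparable to the initial height $\eta_0$ of $u$. Put $v=\log(\delta\eta_0)-\re w$. The top obtained at a point of $\partial\Sigma$ has height comparable to $e^v/\delta$.

If $\Sigma$ is a disc $\{v>v_0\}$, then $r\geq c\delta e^{-v_0}$. So $v_0\geq k-C$, and we stop on $\partial\Sigma$.

If $\Sigma$ is a sector, then $r\geq c\delta e^{-v}$, so $v\geq k-C$ at the start. We stop at the exit from $\Sigma\cap\{v>k/2\}$. The exit time from a sector of angle less than $\pi$ has a finite moment of order $1/2$. The stopped martingale $v$ is therefore uniformly integrable, and its final mean is at least $k-C$. At the stopping time, either there is a top or $v=k/2$. This gives the lower bound $k/2-C$.
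\end{proof}

\paragraph{Trials.}
By lemma \ref{dirschwarz}, we can fix $A$ such that a direction has radius less than $1/10$ whenever its ray passes within $\beta+4$ of a thick point of height at least $A/2$. A \emph{frame} is a chart on $D_2$ from one of the following two compact families:
\begin{itemize}
\item[(a)] the affine parametrizations of the discs $T_y(\varepsilon_0)$, with $y$ thick;
\item[(b)] the maps $\zeta\mapsto(b_1,b_2e^{D\zeta-3D})$ with $|b_1|=|b_2|=1$, in the coordinates of a singular point taken in either order.
\end{itemize}
A \emph{trial} consists of a frame, a direction at $0$, and a marked thick point. The marked point must be within $\Lambda$ of the base point, within $\beta+3$ of the ray, and of height at least $A$. The constants $\varepsilon_0$, $D$, $\Lambda$ are fixed in the next proof. To \emph{run} the trial is to continue the direction along a Brownian path until it leaves $\D$ or explodes.

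A thick point within $\beta+1$ of both $[x,\xi]$ and $[x,\omega]$ will be called a \emph{step} of the direction $\xi$ at $x$.

\begin{lem}\label{harvest}
For every $\varepsilon>0$ there is $c>0$ such that the following holds for large $k$. Suppose that a direction at $x$ has a step $y$ with $\eta(y)\geq e^k/\delta$. Then, with probability at least $1-\varepsilon$, before leaving $T_x(\delta)$ the Brownian path either makes it explode or runs $ck$ trials one after the other.

These trials start at stopping times. Each frame is obtained by moving along the leaves the composition of $T_x$ with a map $D_2\to T_x$ of derivative $O(\delta e^{-k/2})$. Each marked point is at bounded distance from the current ray issued from $T_x$.
\end{lem}

\begin{proof}
Take a chain $y_0=x,y_1,\dots$ on $[x,y]$. By convexity, all its points are steps, and each is below the following ones. So the numbers $k_j=\log(\delta\eta(y_j))$ increase up to a bounded error.

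Fix a constant $L$, much larger than all the previous ones. Call \emph{gap} an interval $[k_j,k_{j+1}]\cap[k/2,k]$ of length at least $L$. Either $[k/2,k]$ contains $k/(20L)$ of the numbers $k_j$ at mutual distance at least $L$, or the gaps have total length at least $k/4$.

\medskip\noindent\emph{First case.}
We use these points $y_j$ in decreasing order. By (P) and lemma \ref{cont}, as long as the Brownian path stays within $c\delta e^{-k_j}$ of $x$, the transported point $y_j$ stays within $\beta+2$ of the current ray and of the current geodesic to $\omega$. It is thus near the forward orbit of the current base point.

Take a point $x'$ on this orbit whose height is a small fixed fraction of $\eta(y_j)$. By lemma \ref{asc}.3, the disc $T_{x'}(\varepsilon_0)$ maps back into $T_x$ for a small fixed $\varepsilon_0$. By lemma \ref{asc}.1, $y_j$ sees $x'$ close to the base point. So this frame, with $y_j$ marked, is a trial. It takes place within $C\delta e^{-k_j}$ of $x$. As $L$ is large, the next point is still available when it ends.

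\medskip\noindent\emph{Second case.}
Consider a gap of length $g$. The corresponding segment $]y_j,y_{j+1}[$ lies in a cusp $Q$. The point $y_{j+1}$ sees $x$ close to $\xi_Q$, and $x$ is below it. So $m(y_{j+1})\leq C$ by lemma \ref{summit}.2, and consequently $m(y_j)\geq g-C$.

Use the coordinate $w$ attached to $y_j$, with initial value $w_0$. In this coordinate $y_{j+1}$ has height at least $c$. By lemma \ref{dirschwarz}, the direction does not continue over $D(w_0,D)$ if $D$ is large.

We now describe a cycle. It starts at a point $w$ such that the current direction $\xi$ does not continue over $D(w,2D)$. Let $u$ be the first thick point of $[\xi_Q,\xi]$. If $m(u)>R$, then $u$ sees $\omega$ close to $\xi_Q$, so $\xi$ is below $u$. By lemma \ref{cont}, $\xi$ continues over the half-plane $\{m(u)>R\}$, and $u$ stays within $1$ of $[\xi_Q,\xi]$ there. The boundary of this half-plane is at distance at most $2D$, and we wait until the Brownian path hits it.

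We now have $m(u)\leq R$. The disc of radius $2D$ around the current value of $w$ defines a frame of type (b), in which $u$ has height at least $cD\geq A$. Seen from $u$, the base point of this frame is close to $\xi_Q$. So is the base point on $T_x$, by lemma \ref{asc}.1. With $u$ marked, we thus have a trial, and we run it. The direction does not continue over the disc of radius $D$ in which this trial takes place. So a new cycle can start when the trial ends.

In the time of $w$, the duration of a cycle exceeds $t$ with conditional probability at most $Ct^{-1/2}$. Hence $N$ cycles last more than $tN^2$ with probability at most $Ct^{-1/2}$. Consequently, for small $c=c(\varepsilon)$, with probability at least $1-\varepsilon/2$ the path explodes or runs $cg$ trials before $|w-w_0|$ reaches $g/4$. Here $L$ is taken large in terms of $\varepsilon$ as well.

When $|w-w_0|$ reaches $g/4$, we finish the current trial and pass to the next lower gap. The coordinate $w$ of that gap has moved by less than $1$, so a cycle can start there. By Markov's inequality, with probability at least $1-\varepsilon$ the gaps in which we succeed make up half of the total length.
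\end{proof}

Lemmas \ref{mass} and \ref{harvest} only preserve the order of magnitude of $k$. The gain comes from the next lemma.

\begin{lem}\label{gain}
Consider a frame and a direction at a point of $D_{1/2}$ which does not continue over $D_{1/2}$. For every $M$ there is a stopping time, before explosion and before the exit from $D_{1/2}$, at which $\mathbb E[\log^+\eta(\mathrm{top})]\geq M$.
\end{lem}

\begin{proof}
Uniformize the Riemann domain of the direction over $D_{1/2}$, and let $f:\D\to D_{1/2}$ be the resulting locally univalent map. Let $e^{-H}$ be the norm of $f'$ for the Poincar\'e metrics. Then $H\geq0$ and, for the hyperbolic Laplacian,
$$\Delta H=1-e^{-2H}.$$
Let $\delta$ be the distance from $f(\zeta)$ to $\partial D_{1/2}$. The Schwarz lemma, and Landau's theorem on univalent discs of bounded functions, give
\begin{equation}\label{landau}
\tfrac12\log^+(\delta/r)-C\leq H\leq\log^+(\delta/r)+C.
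\end{equation}
In particular $H$ is unbounded.

Let $V(\zeta)$ be the expected time spent in $\{H\geq1\}$ by the hyperbolic Brownian motion started at $\zeta$. We claim that $V\geq cH$ wherever $H$ exceeds some constant $k_1$. Apply lemma \ref{mass} and then lemma \ref{harvest}, with a small fixed multiple of $\delta$ as radius. The path stays so close to a singularity that $H\geq1$ throughout, by \eqref{landau}. An explosion takes infinite hyperbolic time, so in that case $V=\infty$. Otherwise the expected number of trials is at least $cH$.

Now apply lemma \ref{dirschwarz} to the frame composed with $f$, over which the direction continues. It shows that the marked point of a trial hardly moves over a hyperbolic disc of fixed radius. The path must leave this disc before the trial ends. So each trial lasts a definite expected hyperbolic time, which proves the claim.

If $V$ were finite, it would be a Green potential. Its means on circles would tend to $0$, and the subharmonic function $(H-k_1)^+\leq CV$ would vanish. Since $H$ is unbounded, $V$ is infinite. By Dynkin's formula, the means of $H$ on circles tend to infinity. It remains to stop on a large circle and then apply \eqref{landau} and lemma \ref{mass}.
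\end{proof}

\begin{pro}\label{key}
There is $\pi_0>0$ such that every trial ends by an explosion with probability at least $\pi_0$.
\end{pro}

\begin{proof}
Let $E_n$ be the event that the radius becomes smaller than $e^{-n}$ before the exit from $\D$. Let $\pi_n$ be the infimum of its probability over all trials. The initial radius is less than $1/10$, and the path can approach a nearest singularity inside the largest disc of continuation. So $\pi_n>0$. The events $E_n$ decrease to the event of explosion. Suppose, for a contradiction, that $\pi_n\to0$.

Choose trials, with frames $p_n$, for which $\mathbb P(E_n)\leq2\pi_n$. For a direction $s$ over $p_n$, put $\varphi_n(s)=\mathbb P_s(E_n)/\pi_n$, with the value $1/\pi_n$ after an explosion. By the strong Markov property, $\varphi_n(s)$ is at least the mean of $\varphi_n$ at any stopping time before the exit. We shall prove that $\varphi_n$ tends to infinity at the initial directions, along a subsequence.

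Suppose that $s$ lies over $D_{1/2}$ and has a step of height at least $e^k$, with $k$ large. Lemma \ref{harvest} provides $N\geq ck$ trials, or an explosion, with probability at least $1/2$. Their frames map to $p_n$ by contractions, so the event $E_n$ for any of them implies $E_n$ for $s$. Considering the first trial in which this happens, we get $\mathbb P_s(E_n)\geq N\pi_n(\frac12-\mathbb P_s(E_n))$. That is,
\begin{equation}\label{lower}
\varphi_n(s)\geq\frac{N}{2(1+N\pi_n)},
\end{equation}
and the right side tends to $N/2$ as $n\to\infty$.

We may assume that $p_n\to p$ and that the marked points converge. Run the Brownian path until it leaves a very small fixed disc, at a point $z$. By (P), the marked point stays within $\beta+4$ of the ray, with height at least $A/2$. Almost surely $p(z)$ is not on the leaf of a separatrix, since such points are countable. By Fatou's lemma, it suffices to show that $\varphi_n(s_n)\to\infty$ for every such $z$ and every sequence of directions $s_n$ at $z$ with this property. We may assume that $s_n$ converges to a point $\xi\in\partial\tL_{p(z)}$.

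If $\xi=\omega$, then $\xi$ is not the point of a cusp. Its ray contains thick points of arbitrarily large height. Each of them gives a step of $s_n$ for large $n$, and \eqref{lower} concludes.

If $\xi\neq\omega$, then $\xi$ is a direction. By the choice of $A$, it does not continue over $D_{1/2}$. Take the stopping time given by lemma \ref{gain}. Almost every path avoids the leaves of the separatrices, so $\xi$ stays different from $\omega$ up to this time. By the continuity in lemma \ref{cont}, for large $n$ the direction $s_n$ continues along the same path, and the final top of $\xi$ gives a step for it. Fatou's lemma and \eqref{lower} yield $\liminf\varphi_n(s_n)\geq cM-C$. As $M$ is arbitrary, this is the desired contradiction.
\end{proof}

Combining this with lemma \ref{harvest} gives:

\begin{cor}\label{explode}
Fix a small $\delta>0$. A direction at $x$ which has a step of sufficiently large height explodes before the exit from $T_x(\delta)$ with probability at least $3/4$.
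\end{cor}

\section{Proof of theorem \ref{main}.}\label{secmain}

Take $U$ disjoint from $L_0$ and $L_1$. Consider the pairs $(x_0,x_1)$ of points in a common $\tL$, with $x_i$ over $L_i$, modulo deck transformations. They form an analytic curve. Let $\mathcal R$ be the normalization of its irreducible component through the path which defines $h$. The function $d(x_0,x_1)$ is continuous and proper on $\mathcal R$.

Near each of its points, $L_i$ is a finite branched cover of a transversal. Small motions in a transversal therefore lift to $L_i$, and Brownian paths avoid the branch points. We take the constants in lemmas \ref{cont} and \ref{tops} so that all the motions below are small in this sense.

Let $\chi$ be the probability that the lift to $\mathcal R$ of a Brownian path of $L_0$ leaves every compact set in finite time. By lemma \ref{summit}.3, a holonomy germ determines the homotopy class of its path. So a continuation as a holonomy is the same as a lift to $\mathcal R$, and we have to prove that $\chi=1$.

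The function $\chi$ is harmonic, and it tends to $0$ along almost every lift which exists for all time. So it is enough to show that $\inf\chi>0$. By lemma \ref{tops}, the lift almost surely reaches a pair which has a top. We only have to bound $\chi$ from below on such pairs, and we distinguish three cases.

\paragraph{Both ends are far from the top.}
We claim that there is $N$ such that $\chi\geq1/2$ at every pair having a $(\beta+1)$-top $y$ at distance at least $N$ from $x_0$ and from $x_1$.

Prolong $[x_0,x_1]$ beyond $x_1$ to a point $\xi\in\partial\tL$. Seen from $x_1$, both $x_0$ and $\omega$ are close to $y$, so $\xi$ is below $x_1$. By lemma \ref{cont}, $\xi$ continues over $T_{x_1}(\varepsilon)$. As a direction at $x_0$, it therefore continues as long as the pair does and $x_1$ stays in this disc.

This direction has the step $y$, whose height relative to $x_0$ is large when $N$ is. By corollary \ref{explode}, the probability that the pair survives until $x_0$ leaves $T_{x_0}(\varepsilon)$, with $x_1$ not having left $T_{x_1}(\varepsilon)$ earlier, is at most $1/4$. The same holds with the two ends exchanged. So, with probability at least $1/2$, neither end leaves its disc during the whole lifetime of the lift. This lifetime is then finite, which proves the claim.

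\paragraph{One end is far from the top.}
We claim that $\chi$ is bounded below on the pairs which have a top and are sufficiently long. Otherwise there is a sequence of pairs with a top for which $d(x_0,x_1)\to\infty$ and $\chi\to0$. By the previous case, one end stays within $N$ of the top. The argument is the same for both ends, so say that it is $x_0$. A subsequence converges to a point of $L_0$ together with a direction $\xi\neq\omega$.

This direction cannot continue along every path of $L_0$. If it did, it would be defined on the whole sphere, and its ray would give a nowhere vanishing continuous section of $T_\F|_{L_0}=\mathcal O(1-\deg\F)$. So it can be continued to directions of arbitrarily small radius. By lemma \ref{mass}, it can then be continued to a direction with a top at distance more than $N+1$ from the base point. We may choose the path so that the direction is never equal to $\omega$.

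By lemma \ref{cont}, the pairs of our sequence eventually continue along all nearby paths, and arrive at pairs covered by the previous case. The Brownian path follows such a nearby path with probability bounded below. This contradicts $\chi\to0$.

\paragraph{The pair has bounded length.}
These pairs form a compact subset of $\mathcal R$. Since $\chi$ is harmonic and nonnegative, it only remains to show that it is not identically $0$.

The surface $\mathcal R$ is not compact. Otherwise the subharmonic function $d(x_0,x_1)$ would be constant, and nonzero because $h$ is not the identity. The geodesic $[x_0,x_1]$ would then give a nowhere vanishing continuous section of $x_0^*T_\F$, which has negative degree.

So $\mathcal R$ contains arbitrarily long pairs. It also contains arbitrarily long pairs with a top. Indeed, over the region $\Sigma$ of lemma \ref{tops}, the distances $\ell(x_0,u)$ and $\ell(u',x_1)$ stay large if they are large, by lemma \ref{asc}.3. The distance $\ell(u,u')$ is constant if $\Sigma$ is a disc, and unbounded on $\partial\Sigma$ if $\Sigma$ is a sector. By the previous case, $\chi$ is positive at these pairs. This completes the proof of theorem \ref{main}. \qed

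\end{document}
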